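# Number-conserving topological superfluid of attractive fermionic atoms in coupled flux lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spin-1/2 fermions with on-site $s$-wave attraction in three one-dimensional (1D) flux lattices, joined into a triangular tube that encloses a flux $\pi$. The atom number is conserved, and no mean-field approximation is made. For every partial filling of the lowest flat bands, we prove that a Majorana phase occupies an open region of parameters next to an exactly solvable point. An open tube has two ground states with equal atom number and an exponentially small splitting, and its chiral currents have string order. On a ring, a single fermion costs an energy that scales as the square root of the detuning from the solvable point. These properties survive all weak, local, number-conserving perturbations that respect a mirror symmetry.

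## I. Introduction

Majorana modes at the ends of a 1D topological superfluid are the simplest carriers of non-Abelian statistics [1]. Cold atoms offer a route to them that needs only $s$-wave scattering, because spin-orbit coupling turns contact attraction into $p$-wave pairing [2]. Deng, Lü, and You [3] proposed a simple Raman-assisted flux lattice for this purpose. It has flat topological bands, and a Bogoliubov–de Gennes calculation gives it a superfluid phase with Majorana end modes.

An isolated 1D gas, however, conserves its atom number and has strong phase fluctuations. Bosonization and numerical work indicate that a degeneracy at fixed number appears when several channels exchange pairs [4,5]. This can be arranged with $\pi$ fluxes [6] or periodic driving [7], and weaker signatures exist in a single wire [8]. Exact topological ground states are known for engineered four-fermion Hamiltonians [9,10], and related constructions solve projected flat-band models [11]. The solvable line of Ref. [9] borders on phase separation, and the phase next to it was identified numerically. An integrable field theory with anisotropic exchange has exact boundary modes [12], and rigorous results exist for a wire coupled nonlocally to a single quantized condensate phase [13]. We know of no proof for a lattice gas with only on-site attraction.

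In this paper we give such a proof for three coupled copies of the lattice of Ref. [3]. It covers the full Hubbard Hamiltonian at finite interaction, including its upper bands, and is uniform in the system size. It assumes neither integrability nor a spectral gap.

Section II defines the model and states the results. Section III derives the solvable point, and Sec. IV bounds the energy of a domain wall. Section V establishes the topological phase, and Sec. VI concludes.

## II. Model and Hamiltonian

Each chain is the lattice of Ref. [3] on sites $n=0,\dots,L$,

$$
\begin{aligned}
H_0={}&-t\sum_n\big(e^{-i\phi/2}a^\dagger_{n\uparrow}a_{n+1\uparrow}-e^{i\phi/2}a^\dagger_{n\downarrow}a_{n+1\downarrow}+{\rm H.c.}\big)\\
&+t_y\sum_n\big(a^\dagger_{n\uparrow}a_{n+1\downarrow}-a^\dagger_{n+1\uparrow}a_{n\downarrow}+{\rm H.c.}\big)+\delta\sum_n a^\dagger_{n\downarrow}a_{n\downarrow},
\end{aligned}\tag{1}
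$$

with the Zeeman energy measured from the $\uparrow$ level. Three chains $s=0,1,2$ form the tube,

$$
\mathcal H=\sum_sH_0^{(s)}+t_\perp\!\!\sum_{n,\sigma,s\ne s'}\!\!a^\dagger_{ns\sigma}a_{ns'\sigma}+U\sum_{n,s}n_{ns\uparrow}n_{ns\downarrow}-\mu N+\sum_nV_n .\tag{2}
$$

Here $U<0$ and $t,t_\perp>0$, so each triangle encloses a flux $\pi$. The mirror $X$ exchanges chains 1 and 2. The $V_n$ are arbitrary Hermitian terms of fixed finite range near site $n$ that conserve $N$ and $X$.

At $t_y=t$ and $\phi=0$, the hopping in Eq. (1) is $-2t\sum_n(a^\dagger_{n,+}a_{n+1,-}+{\rm H.c.})$, with $a_\pm=(a_\uparrow\pm a_\downarrow)/\sqrt2$. The tube then splits into cages $j=1,\dots,L$, formed by the orbitals $(j-1,+)$ and $(j,-)$ of the three chains. The leftover orbitals at the ends are assigned to the end cages. Each cage has two lowest modes at energy $-2t-t_\perp$,

$$
\begin{pmatrix}p_j\\ q_j\end{pmatrix}=\frac1{\sqrt3}\sum_s\begin{pmatrix}\cos\theta_s\\ \sin\theta_s\end{pmatrix}(a_{j-1,s,+}+a_{j,s,-}),\qquad\theta_s=\frac{2\pi s}3 .\tag{3}
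$$

They are even and odd under $X$, respectively. All other orbitals lie at least $\min(2t,3t_\perp)$ higher and will be called excited. The operator $\mathcal J_j=i(q_j^\dagger p_j-p_j^\dagger q_j)$ measures the chiral current around the tube.

Fix a flat-band filling $0<\nu<1$, and put

$$
\delta=(1+\varepsilon)\frac{|U|}3,\qquad\mu=-2t-t_\perp+\nu\varepsilon\frac{|U|}3,\qquad\xi=\varepsilon^{-1/2},\qquad m_*=2\nu(1-\nu).\tag{4}
$$

There are constants $\kappa,c,C>0$, depending only on $\nu$ and the range of $V_n$, such that the following holds whenever $L\ge\xi/\kappa$ and

$$
0<\varepsilon\le\kappa,\qquad|U|\le\kappa\varepsilon\min(t,t_\perp),\qquad t|\phi|+|t_y-t|+\|V_n\|\le\kappa\varepsilon|U| .\tag{5}
$$

**(a) Edge degeneracy.** Every ground state of the open tube with definite $N$ and $X$ has a partner eigenstate with the same $N$ and opposite $X$, at an excitation energy

$$
\Delta E\le C\sqrt\varepsilon\,|U|\,e^{-c\sqrt\varepsilon L}.\tag{6}
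$$

**(b) String order.** Let $N_j$ count the atoms in cage $j$. The correlator $\langle\mathcal J_i(-1)^{N_i+\dots+N_{j-1}}\mathcal J_j\rangle$, averaged over $i$ and $j$ in two interior blocks of length $O(\xi)$, is at least $m_*^2/6$ at any distance.

**(c) Fermion gap and parity switch.** On a ring, the lowest eigenvalues of $\mathcal H$ with odd and even $N$ obey

$$
c\sqrt\varepsilon\,|U|\le E_{\rm odd}-E_{\rm even}\le C\sqrt\varepsilon\,|U| .\tag{7}
$$

The parities trade places if the ring is closed with chains 1 and 2 exchanged. On the open tube, $|E_{\rm odd}-E_{\rm even}|$ is below one tenth of the lower bound.

**(d) Pairing.** The following hold on average over position, to any prescribed accuracy if $\kappa$ is small enough. The flat-band filling is $\nu$. The $s$-wave pair correlator of chain 0 is $\nu^2(1-\nu)^2/9$ at distances from 2 to $\xi$. Local operators of fixed range have vanishing matrix elements between the two states in (a).

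The switch in (c) is the number-conserving form of Kitaev's $Z_2$ invariant [1,14] for the mirror-odd channel.

## III. Flat bands and paired states

*Solvable point.* We measure energies in units of $g=|U|/9$. Let $c_{js}=p_j\cos\theta_s+q_j\sin\theta_s$, and let $u_s,v_s=(c_{j+1,s}\pm c_{js})/\sqrt2$. On the flat bands, $a_{js\uparrow}\to u_s/\sqrt3$ and $a_{js\downarrow}\to v_s/\sqrt3$. Up to a constant, the interaction, Zeeman and chemical potential terms on a bond become $h_j+\varepsilon w_j$, with

$$
h_j=\sum_s(u_s^\dagger v_s)^\dagger(u_s^\dagger v_s),\qquad w_j=\sum_sv_s^\dagger v_s-\frac{3\nu}2(N_j+N_{j+1})+3\nu^2 .\tag{8}
$$

Each end site adds $[3(1+\varepsilon)/4-3\nu\varepsilon/2]N_j\ge0$ to its cage. Operators of the form $u^\dagger v$ were introduced in Ref. [15].

We apply a Jordan–Wigner transformation, ordering all mirror-even orbitals from left to right and then all mirror-odd ones. The modes $p_j$ and $q_j$ come first within their cage. Terms that conserve $N$ and $X$ remain local. The modes $p_j,q_j$ become two *flat-band spins* with lowering operators $b_{pj},b_{qj}$, and from now on $w_j$ denotes the corresponding operator on these spins alone.

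The three angles $\theta_s$ give independent constraints. Hence $h_j\psi=0$ exactly when $u_p^\dagger v_p$, $u_q^\dagger v_q$ and $u_p^\dagger v_q+u_q^\dagger v_p$ annihilate $\psi$, where the subscripts denote the two components of $u_s$ and $v_s$. The first two conditions make the amplitudes on an interval depend only on the atom numbers $(N_p,N_q)$. The third equates the amplitudes for $(N_p,N_q)$ and $(N_p+2,N_q-2)$. The common kernel is therefore spanned by the products $\chi\otimes\dots\otimes\chi$ with

$$
\chi=\big(\sqrt{1-\nu'}\,|0\rangle+e^{i\varphi}\sqrt{\nu'}\,|1\rangle\big)\otimes\big(\sqrt{1-\nu'}\,|0\rangle\pm e^{i\varphi}\sqrt{\nu'}\,|1\rangle\big).\tag{9}
$$

Their projections onto fixed $N$ and $X$ are the Majorana states of Refs. [9,10]. In these products $\langle w_j\rangle=3(\nu'-\nu)^2$. We write $\chi_\pm$ for the two states with $\nu'=\nu$ and $\varphi=0$.

The two branches of Eq. (9) are distinguished by the commuting operators $\tau_j=b_{pj}^\dagger b_{qj}+{\rm H.c.}$, with mean $\pm2\nu'(1-\nu')$. These conserve $N$ and are odd under $X$. In terms of the atoms, $\tau_i\tau_j$ is the string operator in (b).

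*Excited orbitals.* Let $D_j$ be the excitation energy in cage $j$, and let $\Pi_j$ project onto its kernel. Apart from the small terms in Eq. (5), the rest of $\mathcal H/g$ is a sum of bounded two-cage terms $I_j$. Put $\Pi=\Pi_j\Pi_{j+1}$ and

$$
S_j=(D_j+D_{j+1})^{-1}(1-\Pi)I_j\Pi-{\rm H.c.},\qquad\|S_j\|\le C\kappa\varepsilon .
$$

The Schrieffer–Wolff gate $e^{S_j}$ removes the part of $I_j$ that does not commute with $\Pi$. We apply these gates in two layers, or three on an odd ring, and treat the end sites likewise. All remainders have finite range and norm $O(\kappa\varepsilon)$. After moving a bounded multiple of $1-\Pi_j$ from $D_j$ to the adjacent bonds, we find that $\mathcal H/g$ is, up to a constant, unitarily equivalent to

$$
H=\sum_j(h_j+\varepsilon w_j+d_j+r_j).\tag{10}
$$

All terms conserve $N$ and $X$, and they have the following properties.

- The kernel of $h_j$ is spanned by the states $\chi\otimes\chi$ with no excited atoms. On its complement, $c\le h_j\le C$.
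- The single-cage term $d_j\ge0$ may be large. In the interior it is a function of the excited occupations and vanishes with them. At the ends it vanishes on the empty cage.
- The term $r_j$ has finite range and $\|r_j\|\le C\kappa\varepsilon$.

For an interval $I$, let $H_I$, $H_I^0$ and $W_I$ be the sums of all terms, of the $h_j$, and of the $w_j$ supported in $I$. Let $m_I$ be the average of $\tau_j$, and $\rho_I$ the average occupation of the flat-band spins. We need three estimates.

*Exchange.* Let $O\ge0$ be a fixed operator on the flat-band spins of at most three cages that annihilates every $\chi\otimes\chi\otimes\chi$. Placed on any cages of $I$, it obeys

$$
O\le C|I|\,H_I^0 .\tag{11}
$$

On adjacent cages $O$ is bounded by a multiple of the local $h_j$, since it vanishes on their kernel. In particular this applies to $1-\mathsf S_j$, where $\mathsf S_j$ exchanges the flat-band spins of cages $j$ and $j+1$. A permutation $\mathsf S$ that brings three cages together uses each $\mathsf S_j$ at most six times. Thus $\|(1-\mathsf S)\psi\|\le C(|I|\langle H_I^0\rangle)^{1/2}$, which proves Eq. (11). The same quantity bounds the change of any few-cage expectation value when the cages are moved within $I$. A similar estimate is used for ferromagnets in Ref. [16].

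*Gradient.* For adjacent intervals of equal length $\ell$,

$$
(m_I-m_{I'})^2\le C\big(\ell H^0_{I\cup I'}+1/\ell\big).\tag{12}
$$

Let $P_i$ be the antisymmetric projector for the flat-band spins of cages $i$ and $i+\ell$. Then $m_I-m_{I'}=R+R^\dagger$, with $R=\ell^{-1}\sum_i(\tau_i-\tau_{i+\ell})P_i$. We have $(R+R^\dagger)^2\le4R^\dagger R+2[R,R^\dagger]$. The commutator is $O(1/\ell)$, and Eq. (11) bounds $R^\dagger R\le4\ell^{-1}\sum_iP_i$.

*Local equilibrium.* Put $\Phi_I=\frac12[(\rho_I-\nu)^2+(m_I^2-m_*^2)^2]$. For each $\vartheta>0$ there is a $C_\vartheta$ such that, for all large $|I|$,

$$
W_I/|I|\ge\Phi_I-\vartheta-C_\vartheta|I|H_I^0 .\tag{13}
$$

This is an analog of the one-block estimate of hydrodynamics [17]. If it failed, there would be states with $|I|\to\infty$, $|I|\langle H_I^0\rangle\to0$ and $\langle W_I/|I|-\Phi_I\rangle\le-\vartheta$. By the exchange estimate, their few-cage marginals converge along a subsequence to those of a permutation-invariant state of infinitely many cages. By the quantum de Finetti theorem [18], such a state is a mixture of identical products $\varrho^{\otimes\infty}$.

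Each $\varrho\otimes\varrho$ must be supported in the kernel of $h_j$, which is symmetric, so $\varrho$ is pure. Its amplitudes obey $x_{00}x_{11}=x_{10}x_{01}$ and $x_{10}^2=x_{01}^2$, so it has the form (9). For these states $\Phi\le3(\nu'-\nu)^2=\langle w_j\rangle$, a contradiction.

## IV. Domain walls

Let $K$ be a large constant, to be fixed in Sec. V. Put $\vartheta=K^{-2}$, and choose $a\le1/K$ with $C_\vartheta a^2\le1/2$. We then take $\kappa$ small depending on $K$, so that in particular $\|r_j\|\le\vartheta\varepsilon$. In this section, $c$ and $C$ do not depend on $K$. We divide the chain into *blocks* with lengths between $B=\lceil K\xi\rceil$ and $2B$, and set

$$
\eta=K^{-1/2}/\xi,\qquad\omega=\eta^2=\varepsilon/K .
$$

*Cost of a wall.* Divide an interval of length at most $4B$ into cells $i$ of length $\ell=\lfloor a\xi\rfloor$ and a remainder. Use half of $H_I^0$ in Eq. (13) and a quarter in Eq. (12). This gives

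$$
\xi H_I\ge\frac\xi4H_I^0+\sum_i\Big[\frac ca(m_i-m_{i+1})^2+\frac a2\Phi_i\Big]-\frac CK .\tag{14}
$$

The last term collects errors of order $\vartheta K$ and $a$, and errors that vanish as $\varepsilon\to0$.

Suppose $|I|\ge B$. The sum in Eq. (14) is at least a constant unless all $m_i$ lie within $m_*/4$ of the same one of $\pm m_*$. This is clear if every $m_i$ is at least $m_*/8$ away from both. Otherwise the distance of $m_i$ from one of them grows from $m_*/8$ to $m_*/4$ in some number $n\ge1$ of steps. That costs at least $c/(an)+ca(n-1)$, which is bounded below, as in the Modica–Mortola estimate [19].

Call the pair of blocks $(b,b+1)$ *ordered* if $m_b$ and $m_{b+1}$ have the same sign and moduli at least $m_*/2$. Let $f_b\in[0,1]$ be a Lipschitz function of $(m_b,m_{b+1})$, even under a joint sign change. We take $f_b=1$ on pairs that are not ordered, and $f_b=0$ on ordered pairs with moduli at least $2m_*/3$. We have shown that

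$$
H_I\ge\tfrac14H_I^0-C\eta,\qquad H_{b\cup(b+1)}\ge2\Delta f_b-C\eta,\qquad\Delta=c/\xi .\tag{15}
$$

*Cutting and rejoining.* To compare Eq. (15) with the ground-state energy, we must rejoin pieces of the chain at a cost much smaller than $\Delta$. Let $J$ be an interval of whole blocks. Call an end of $J$ *pinned* if its last cage is constrained to be in $\chi_+$ or $\chi_-$.

We claim that pinning an end, other than an end of the tube, raises the lowest energy of $H_J$ by at most $C\eta$. The other end may already be pinned. We treat the right end, by induction on the number of blocks.

Let $\Psi$ be the minimizer before pinning, $E$ its energy, and $b$ the last block. Then $\langle H_b\rangle\le C/\xi$. For $J=b$ this follows from a product trial state, whose filling drops to zero over $\xi$ cages if $b$ contains an end of the tube. Otherwise, pin $J\setminus b$ and fill $b$ with $\chi_\pm$. This shows that $E$ exceeds the minimum for $J\setminus b$ by at most $C\eta$. Hence $\langle H_b\rangle\le C\eta\le1/\xi$ for large $K$, and the constants do not grow with $J$. By Eq. (15), the mean of $\langle h_j\rangle$ over $b$ is at most $C\omega$.

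Put $k=\lceil\omega^{-1/6}\rceil$ and $\Lambda=\lceil\lambda\omega^{-1/3}\rceil$, with $\lambda$ a small constant. Inside the first half of $b$, choose a stretch $Y$ of cages, relabeled $0,\dots,k+\Lambda+2$. Let $Y'=\{0,\dots,k+1\}$ and $Z=\{k+2,\dots,k+\Lambda+1\}$. We will measure the local state on $Z$ and use the result to filter cages $1,\dots,k$. Markov's inequality gives a position of $Y$ where

$$
\langle H_Y^0\rangle\le C\Lambda\omega,\quad\langle H_{Y'}^0\rangle\le Ck\omega,\quad\langle h_k+h_{k+1}+h_{k+\Lambda+1}\rangle\le C\omega,\quad\langle\Phi_Z\rangle\le C/K .\tag{16}
$$

For the last bound we use $\Phi_Z\le W_Z/\Lambda+\vartheta+C_\vartheta\Lambda H_Z^0$. The right side has mean at most $C/K$ over positions. Indeed, Eq. (15) bounds the energy of the second half of $b$ from below, so $\langle W\rangle\le C\xi$ on the first half.

The exchange estimate and Eq. (16) give $\langle\tau_{k+1}^2\rangle\ge\langle m_Z^2\rangle-o(1)\ge m_*^2/2$. Let $\pi$ project onto $\tau_{k+1}=1$. Replacing $\Psi$ by $X\Psi$ if necessary, we have $\langle\pi\rangle\ge m_*^2/4$.

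For a spinor $\zeta$ on the Bloch sphere, $\chi=\zeta\otimes\zeta$ lies on the $+$ branch of Eq. (9). Define

$$
Q_\zeta=(2\Lambda+1)\prod_{j\in Z}|\chi\rangle\langle\chi|_j,\qquad F_j=\Pi_j\Big(|\zeta\rangle\langle\zeta|+(1-j/k)|\zeta_\perp\rangle\langle\zeta_\perp|\Big)^{\otimes2},\qquad F=\prod_{j=1}^kF_j .
$$

Here $|\chi\rangle\langle\chi|_j$ includes the factor $\Pi_j$, so $F_k=|\chi\rangle\langle\chi|_k$. With the uniform probability measure, $\int Q_\zeta\,d\zeta=P_Z$ projects onto fully symmetric states of the flat-band spins in $Z$, with no excited atoms. Let $P_{j,j+1}$ be the analogous projector for two cages. We also put

$$
z_j=1-|\chi\rangle\langle\chi|_j,\qquad\langle\!\langle O\rangle\!\rangle=\int\langle\Psi|O\pi Q_\zeta|\Psi\rangle\,d\zeta,\qquad G=\int F^2\pi Q_\zeta\,d\zeta\le1 .
$$

For cages in $\{0,\dots,k\}$ we then have

$$
\langle\pi(1-P_Z)\rangle\le C\Lambda^3\omega,\qquad\langle\!\langle1-P_{j,j+1}\rangle\!\rangle\le Ck^2\omega,\qquad\langle\!\langle z_j\rangle\!\rangle\le C(\Lambda^{-1}+\Lambda^2\omega).\tag{17}
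$$

To prove this, let $P^s_{ix}$ be the singlet projector of two flat-band spins outside cage $k+1$. The product $\pi P^s_{ix}$ obeys Eq. (11), because the spins are identical on the $+$ branch and $\pi\chi=0$ on the $-$ branch. The first two bounds follow from $1-P\le(2/n)\sum_{i<x}P^s_{ix}$ for the symmetric projector of $n$ spins. The third follows from the identity

$$
\int Q_\zeta\,|\zeta_\perp\rangle\langle\zeta_\perp|_x\,d\zeta=P_Z\,\frac{1+2\sum_{i\in Z}P^s_{ix}}{2\Lambda+2}.
$$

In each case the excited atoms are bounded directly by $H^0$. Since $F^2\ge1-\sum_jz_j$, Eq. (17) gives $\langle G\rangle\ge c$ when $\lambda$ is small.

Write $H_J=H_{\rm in}+H_{\rm out}$, where $H_{\rm in}$ contains the terms supported at or to the left of cage $k$. The eigenvalue equation for $\Psi$ gives

$$
\langle\!\langle FH_{\rm in}F\rangle\!\rangle=E\langle G\rangle-{\rm Re}\langle GH_{\rm out}\rangle+\tfrac12\langle\!\langle[F,[H_{\rm in},F]]\rangle\!\rangle .\tag{18}
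$$

This also holds with a pinned left end, since $G$ commutes with that constraint.

The second term is at most $C\eta$, for the following reasons.

- The $h_j$ inside $Z$ are annihilated by $G$.
- Each of the three bonds in Eq. (16) contributes at most $\|h_j\Psi\|\le C\sqrt\omega$.
- The $d_j$ are nonnegative and commute with $G$.
- The $w_j$ and $r_j$ near $Z$ contribute $O(\varepsilon\Lambda)=o(\eta)$.
- The terms beyond $Z$ commute with $G$, and their sum is at least $-C\eta$ by Eq. (15).

For the last term of Eq. (18), put $F_0=1$ and $F'=F_jF_{j+1}$. The operator $F'$ fixes $\chi\otimes\chi$. On the range of $P_{j,j+1}$, it differs by $O(1/k)$ from the fourth tensor power of a single-spin operator. That power preserves the range, and $h_j$ vanishes there. Hence, for $n=0,1,2$,

$$
\|h_j^{1/2}F'^{\,n}\psi\|\le C\|(1-P_{j,j+1})\psi\|+\frac Ck\|(z_j+z_{j+1})^{1/2}\psi\| .
$$

The double commutator $2F'h_jF'-F'^2h_j-h_jF'^2$ is bilinear in these vectors, and the other factors of $F$ are contractions. Therefore

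$$
[F,[h_j,F]]\le C\big[1-P_{j,j+1}+k^{-2}(z_j+z_{j+1})\big].\tag{19}
$$

Summing over $0\le j<k$ with Eq. (17) gives $C(k^3\omega+\omega^{1/3}/k)\le C\eta$. The $d_j$ commute with $F$, and the other terms add $O(\varepsilon k)$.

The normalized ensemble of states $F\pi Q_\zeta^{1/2}\Psi$ thus has $\langle H_{\rm in}\rangle\le E+C\eta$, with cage $k$ in the state $\chi$. We discard the later cages and replace them by a product state on the $+$ branch. It rotates the filling from $\nu_\zeta$ to $\nu$ over $\xi$ cages, and then the phase to zero over $B/4$ cages. Since $\langle h_j\rangle\le C\|\chi_j-\chi_{j+1}\|^2$, this costs at most $C(\nu_\zeta-\nu)^2/\xi+C\eta$.

In a symmetric state of $Z$ with $n$ atoms, $\nu_\zeta$ has the distribution ${\rm Beta}(n+1,2\Lambda-n+1)$. Hence $\int(\nu_\zeta-\nu)^2Q_\zeta\,d\zeta\le2(\rho_Z-\nu)^2+C/\Lambda$. By Eq. (16) the mean cost is at most $C\eta$, which proves the claim.

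*Comparison with the ground state.* Let $E_0$ be the lowest eigenvalue of $H$. For any set $S$ of pairs of interior blocks,

$$
H-E_0\ge\Delta\sum_{b\in S}f_b-C\eta|S| .\tag{20}
$$

To see this, cut out the blocks in $S$. Dropping the terms across a cut lowers $H$ up to an error $O(\varepsilon)$, because $h_j\ge0$. On the removed blocks, apply Eq. (15) to the even and the odd pairs separately and average. The remaining pieces contribute at least the sum of their ground-state energies.

That sum is at least $E_0-C\eta|S|$. Indeed, we can pin the ends of the pieces, apply $X$ to them successively until facing ends agree, and fill the gaps with $\chi_\pm$.

## V. Topological superfluid

We now run a Peierls argument in space and imaginary time. Coarse-grained contours are familiar from Kac models [20], and inclusion–exclusion with norm bounds from gapped perturbation theory [21]. Reference [22] treats gapless magnets that satisfy a classical Peierls condition. Here Eq. (20) takes the place of these assumptions.

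*Bad boxes.* Let $T=A/\Delta$, with $A$ a large constant. Between factors $e^{-T(H-E_0)}$ acting on a ground state $\Psi$, insert the joint spectral projectors of all $m_b$. This gives a sum over histories with complex amplitudes.

A box $(b,n)$ is *bad* if the pair $(b,b+1)$ is not ordered at time $nT$. It is also bad if the pair is ordered but $m_b$ had the opposite sign, with modulus at least $m_*/2$, at time $(n-1)T$. Good boxes that share a side have the same sign of $m_b$.

Consider one time step. Prescribe that the pairs in $S_1$ end up not ordered, and that $\sigma_bm_b$ goes from at most $-m_*/2$ to at least $m_*/2$ for $b\in S_2$, with given signs $\sigma_b$. Following the method of exponential weights [23], put

$$
\mathcal F(s)=\frac{sA}T\sum_{b\in S_1}f_b+\frac A{m_*}\sum_{b\in S_2}\sigma_bm_b,\qquad\psi(s)=e^{\mathcal F(s)}e^{-s(H-E_0)}\psi .
$$

A local term of $H$ changes $\mathcal F$ by at most $CA/B$, and the $d_j$ commute with it. With $n'=|S_1|+|S_2|$, the Hermitian part of $e^{\mathcal F}He^{-\mathcal F}$ therefore differs from $H$ by at most $CA^2n'/B$ in norm. Equation (20) then gives

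$$
\frac d{ds}\ln\|\psi(s)\|\le C(\eta+A^2/B)\,n' .
$$

For $K$ large depending on $A$, the right side is at most $n'/T$. The prescribed initial and final projectors gain a factor $e^{-An'}$ from the weights. A box can be bad in three ways. Consequently, for any set $S$ of boxes,

$$
\big|\text{total amplitude of histories with all boxes of }S\text{ bad}\big|\le y^{|S|},\qquad y=3e^{1-A}.\tag{21}
$$

The bound persists if functions of the $m_b$ with modulus at most 1 are inserted at the times $nT$.

Call a set of boxes *connected* if it is connected through sides or corners. Call a connected set a *barrier* if it joins two given parts of the boundary. By Möbius inversion, the indicator that the bad boxes contain a barrier is $\sum_Sc_S\,\mathbf 1[S\text{ bad}]$, with $|c_S|\le2^{|S|}$ and $c_\emptyset=0$. If a component of $S$ is not a barrier, its boxes never affect the indicator on subsets of $S$, so $c_S=0$. Hence

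$$
\big|\text{total amplitude of histories with a bad barrier}\big|\le\exp\Big[\sum_{\text{barriers }\Gamma}(2y)^{|\Gamma|}\Big]-1 .\tag{22}
$$

At most $64^n$ connected sets of size $n$ contain a given box. We fix $A$ so that $x=128y\le m_*^2/1000$, and then fix $K$. The barriers through a given box with size at least $n$ contribute at most $2x^n$ to the sum in Eq. (22).

*Edge degeneracy.* Take the rectangle formed by the $n_b\ge c\sqrt\varepsilon L$ interior pairs and the times $0,\dots,MT$. Let $\sigma$ be the sign of $m_b$ for the leftmost pair. By planar duality [24], either a path of good boxes sharing sides joins the two left corners, or a bad barrier joins the left side to another side. In the first case, $\sigma(0)\sigma(MT)=1$.

A barrier that meets the left side at time $nT$ has at least $\min(n+1,M-n+1,n_b)$ boxes. For $M=10^{n_b}$, the sum in Eq. (22) is thus at most $8x+2(M+1)x^{n_b}\le48x$. It follows that

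$$
\langle\Psi|\sigma e^{-MT(H-E_0)}\sigma|\Psi\rangle\ge1/2 .
$$

The vector $\sigma\Psi$ has norm at most 1, the same $N$ as $\Psi$, and opposite $X$. Its sector therefore contains a level below $E_0+\ln2/(MT)$, which proves (a).

Apart from a global parity, $\sigma$ is an atomic operator supported within $O(\xi)$ of the left end. It plays the role of the product of the two Majorana modes there. The right end is analogous.

*String order.* Repeat the argument for two boxes $(b,0)$ and $(b',0)$, with $M\ge L$. A barrier must now join the segment between them to the rest of the boundary, and the sum is at most $8x$. So $m_bm_{b'}\ge m_*^2/4$ except with probability $9x$, and $\langle m_bm_{b'}\rangle\ge m_*^2/5$. Undoing the gates $e^{S_j}$ changes this by $O(\kappa\varepsilon)$, which proves (b).

*Fermion gap.* On a ring, the Jordan–Wigner transformation gives boundary signs $\alpha_e=-(-1)^{N_e}$ and $\alpha_o=-(-1)^{N_o}$ for the mirror-even and mirror-odd orbitals. Exchanging chains 1 and 2 at the seam reverses $\alpha_o$.

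Let $E_0$ now be the lowest eigenvalue among the four spin rings $(\alpha_e,\alpha_o)$. Equation (20) holds for each of them, with $m_b$ multiplied by $\alpha_e\alpha_o$ across the seam. The reason is that a twist can be removed on any interval, while the rejoined state is a trial state for the ring $(+,+)$ or $(+,-)$.

If $\alpha_e\alpha_o=-1$, no path of good boxes can wind around the ring. Every history then has a bad barrier joining the first and last times. For the ground state of such a ring, with energy $E'$, Eq. (22) gives

$$
e^{-(M+1)T(E'-E_0)}\le\exp(2n_bx^{M+1})-1 .
$$

Letting $M\to\infty$ yields $E'\ge E_0+1/T$. This applies to all states with odd $N$.

Next, cut out one block and rejoin the ring as in Sec. IV. The resulting state has energy at most $E_0+C\eta$. We choose $K$ so large that all errors $C\eta$ here are below $1/(20T)$, so this state belongs to the ring $(+,+)$.

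It contains a whole block in the state $\chi_\pm$, so each of the four parity sectors has weight at least $1/5$. The operator $H-E_0$ is nonnegative and conserves the parities. Hence the sector with $N_e$ and $N_o$ odd, which is physical, has a level below $E_0+C\eta$. This gives the lower bound in Eq. (7).

For the upper bound, fill the block with a product state that passes through the empty state over $\xi$ cages and emerges on the other branch. It costs at most $C/\xi$ and belongs to the ring $(+,-)$, whose physical sector has odd $N$.

Reversing $\alpha_o$ exchanges the roles of even and odd $N$. On the open tube, the same cutting and projection put both parities within $C\eta$ of $E_0$. This proves (c).

*Pairing.* Sum Eq. (14) over the blocks and compare with a product trial state. In either state of (a), the mean of $\langle h_j\rangle$ is at most $C\eta/B$, and that of $\langle\Phi_i\rangle$ is at most $C\xi\eta/K$. Now increase $K$ and decrease $\kappa$. The argument for Eq. (13) shows that any fixed number of cages within a distance $O(\xi)$ approach, on average, a mixture of products (9) with $\nu'=\nu$. The pair operator $a_{n0\downarrow}a_{n0\uparrow}$ reduces to $p_{n+1}p_n/3$, which gives the stated correlator.

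Only number-conserving, mirror-odd operators $O$ can connect the two states $\Psi$ and $\Psi'$. In spin language, such an operator at cage $j$ carries the string $(-1)^{N_e+N_1+\dots+N_{j-1}}$. Let $\bar b_L$ and $\bar b_R$ be averages of $b_{pi}$ over long fixed intervals on its two sides, and put $\mathcal Y=\bar b_L^\dagger\bar b_R+{\rm H.c.}$ Then $O$ anticommutes with $\mathcal Y$, so

$$
2m_*|\langle\Psi'|O|\Psi\rangle|\le\|O\|\big(\|(\mathcal Y-m_*)\Psi\|+\|(\mathcal Y-m_*)\Psi'\|\big).
$$

Both norms on the right are small on average, since $\mathcal Y$ concentrates at $m_*$ in the products (9). This proves (d).

## VI. Conclusions

Uniform on-site attraction produces a stable Majorana phase at fixed atom number in three coupled flux lattices. The pair hopping that other schemes must engineer arises here at first order in $U$, and it has the form obtained by pulsed driving in Ref. [7].

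The proof uses only the structure of Eq. (10) and tolerates end terms of order $\varepsilon$. It therefore also applies to the two-wire Hamiltonian $H_\lambda$ of Ref. [9], with $\varepsilon=16(1-\lambda)/(3\lambda)$. It establishes the degeneracy found numerically there for $\lambda$ slightly below 1, and shows that the fermion gap closes as $\sqrt{1-\lambda}$.

The result has limits. It needs three chains and the mirror symmetry, so it does not confirm the single-chain mean-field diagram of Ref. [3]. The constant $\kappa$ is not explicit. We also do not determine pair correlations at distances far beyond $\xi$, where a power law is expected, and we do not exclude a very weak coexisting density wave. The parity switch and the string order of the chiral currents are direct signatures of the phase.
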